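\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm,esint}

\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BK}{\mathbb K}
\newcommand{\BA}{\mathbb A}
\newcommand{\BT}{\mathbb T}
\newcommand{\Apl}{\operatorname{A}_{PL}}
\newcommand{\omin}{\Omega_{\min}}
\newcommand{\ompa}{\Omega_{PA}}
\newcommand{\omq}{\Omega_{\BQ}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Rational homotopy theory of semi-algebraic sets}
\author{Claude}
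\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardt, Lambrechts, Turchin and Voli\'c proved that the PA forms on a compact semi-algebraic set model its real homotopy type. We construct an algebra of PA forms with rational coefficients. It is a natural model for the rational homotopy type of every semi-algebraic set, compact or not, over every real closed field. It vanishes above the dimension and admits integration along the fiber. The construction replaces the Lebesgue integral by an integral obtained from a splitting of the weight filtration, and we show that the Lebesgue integral cannot be kept.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sullivan's functor $\Apl(-;\BQ)$ takes a space to a commutative differential graded algebra (CDGA) over $\BQ$. For a nilpotent space of finite type, the quasi-isomorphism class of this algebra determines the rational homotopy type \cite{Su,FHT}. Smooth forms on a manifold give a model that is better suited to geometry: they vanish above the dimension and can be integrated along the fibers of a bundle. The price is that they see only the real homotopy type, which is a strictly coarser invariant.

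The same holds for semi-algebraic sets. Following an outline of Kontsevich and Soibelman \cite{KS}, Hardt, Lambrechts, Turchin and Voli\'c \cite{HLTV} start from the algebra $\omin^*(X)$ of \emph{minimal forms} $\sum f_0\,df_1\cdots df_k$, where the $f_i$ are continuous semi-algebraic functions. They enlarge it to the algebra $\ompa^*(X)$ of \emph{PA forms}, which are fiber integrals of minimal forms. Their main theorem \cite[Theorem 6.1]{HLTV} is a natural weak equivalence
\[
\ompa^*(X)\simeq\Apl(X;\BR)
\]
for compact semi-algebraic $X\subset\BR^n$.

Our goal is to obtain such a theorem with rational coefficients, without compactness, and over an arbitrary real closed field $R$. The obstacle is the integral. It produces numbers such as $\pi$ and $\log2$, which are not rational and need not lie in $R$. We therefore treat the integral as something to be chosen. Let $I=[0,1]\subset R$. An \emph{integral} on $R$ assigns an element of $R$ to each minimal $k$-form on $I^k$, subject to linearity, a normalization, Stokes' formula and the product rule (Definition~\ref{D:integral}). We call it \emph{rational} if $\tau=\int_I dt/(1+t^2)$ is nonzero and
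\begin{equation}\label{E:rational}
\tau^{-k}\int_{I^k}\frac{df_1}{1+f_1^2}\cdots\frac{df_k}{1+f_k^2}\ \in\ \BQ
\end{equation}
for all $k\geq1$ and all semi-algebraic functions $f_1,\dots,f_k\colon I^k\to R$. The following statement combines Theorems~\ref{T:exist} and~\ref{T:equiv} with Proposition~\ref{P:compare}.

\begin{thm}\label{T:main}
Let $R$ be a real closed field.
\begin{enumerate}
\item There is a rational integral on $R$.
\item Each integral on $R$ determines a contravariant functor $\ompa^*\supset\omin^*$ from semi-algebraic sets over $R$ to CDGAs over $R$. For every semi-algebraic set $X$, a zigzag of natural quasi-isomorphisms of CDGAs joins $\ompa^*(X)$ to $\Apl(X;R)$. For the Lebesgue integral on $\BR$, this functor is the one of \cite{HLTV}.
\item If the integral is rational, there is a natural $\BQ$-sub-CDGA $\omq^*(X)\subset\ompa^*(X)$ such that $\omq^*(X)\otimes_\BQ R\to\ompa^*(X)$ is a quasi-isomorphism. For every semi-algebraic set $X$, a zigzag of natural quasi-isomorphisms of CDGAs over $\BQ$ joins $\omq^*(X)$ to $\Apl(X;\BQ)$.
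\end{enumerate}
\end{thm}

Thus $\omq^*(X)$ models the rational homotopy type of $X$. It also has the features for which PA forms are used in Kontsevich's configuration space integrals \cite{Ko}. It vanishes in degrees above $\dim X$, it contains the normalized angle forms, and it is stable under integration along the fiber (Section~\ref{S:fiber}). Part (3) cannot hold for the Lebesgue integral, even if $\BQ$ is replaced by another proper subfield of $\BR$ (Proposition~\ref{P:nogo}).

The main contribution is the passage to rational coefficients and to arbitrary $R$. The removal of compactness, which was expected in \cite[Remark 6.2]{HLTV}, is the easier part. In that direction, Hosseini and Murata \cite{HM} prove a Poincar\'e lemma for a sheaf of PA forms on possibly noncompact PA spaces, and so compute cohomology with complex coefficients. They also suggest an extension to real closed fields; see also Ohmoto and Shiota \cite{OS}. Kaiser \cite{Ka} constructs a monotone integral on certain non-archimedean real closed fields, and explains why its values must in general leave the field. Huber \cite{Hu} shows that algebraic de Rham cohomology has no good extension to semi-algebraic spaces that is compatible with the classical period isomorphism. Neither obstruction applies here, because our integrals are not monotone and do not give the classical periods.

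Several ideas in the proof are borrowed. That periods form a point of a torsor goes back to Grothendieck, Kontsevich and Nori \cite{Ko,HMS}. Exchanging a transcendental point of a torsor for a rational one is the method of Sullivan's descent of formality \cite{Su} and of Drinfeld's rational associators \cite{Dr}. Multiplicative rational splittings of the weight filtration are constructed by Cirici and Horel \cite[\S4]{CH}. Fiber integrals along trivial bundles, which we take as the definition of PA forms, were singled out by Campos and Willwacher \cite[Appendix C]{CW}. The final comparison with $\Apl$ follows the plan of \cite[\S6]{HLTV} and \cite[\S\S10--11]{FHT}.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{S:background} collects the results we quote.
\item Section~\ref{S:minimal} defines minimal forms and integrals over $R$.
\item Section~\ref{S:exist} constructs a rational integral. We transport the periods of polynomial forms to an extension of $R$, correct them by a splitting of the weight filtration, and descend to $R$.
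\item Section~\ref{S:PA} constructs $\ompa^*$ and $\omq^*$ from a given integral.
\item Section~\ref{S:equiv} proves the equivalence with $\Apl$ and extends it to PA spaces.
\item Section~\ref{S:fiber} treats integration along the fiber.
\item Section~\ref{S:diff} compares our algebras with that of \cite{HLTV} and describes the limits of the result.
\end{itemize}

\section{Background}\label{S:background}

\subsection{Review of semi-algebraic sets}
Fix a real closed field $R$ and put $C=R(i)$. Semi-algebraic maps and functions are continuous by convention. We freely use the Tarski--Seidenberg principle, stratification into Nash submanifolds, triangulation, and dimension theory \cite{BCR}. We also need the following facts \cite{DK,EW}, \cite[Chapter 8]{vdD}. All sets, maps and homotopies in them are semi-algebraic.
\begin{enumerate}
\item[(S1)] If $Z$ is closed in $X$, then every function on $Z$ extends to $X$, and some closed neighborhood of $Z$ in $X$ retracts onto $Z$. Disjoint closed subsets of $X$ are separated by a function $X\to I$.
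\item[(S2)] If $Z$ is closed in $X$, then $(X,Z)$ is homotopy equivalent to a pair of finite simplicial complexes.
\item[(S3)] Let $S_\bullet X$ be the simplicial set of semi-algebraic singular simplices. Its homology $H_*(X)$ is homotopy invariant and agrees with simplicial homology on finite simplicial complexes. For $R=\BR$ it agrees with singular homology.
\end{enumerate}
By the usual acyclic models argument, $H_*$ can also be computed with semi-algebraic singular cubes modulo degenerate ones.

\subsection{Review of Sullivan's functor}\label{S:Sullivan}
A simplicial CDGA $E_\bullet$ gives a functor $E(L)=\hom(L,E_\bullet)$ on simplicial sets. Polynomial forms on simplices, with coefficients in a field $\BK\supset\BQ$, give $\Apl(L;\BK)$. We write $\Apl(X;\BK)=\Apl(S_\bullet X;\BK)$. For $R=\BR$, the Sullivan algebra of the underlying topological space maps to it by a natural quasi-isomorphism, by (S3).

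One calls $E_\bullet$ \emph{extendable} if the simplicial vector space $E^k_\bullet$ is contractible for every $k$. Equivalently, $E$ takes inclusions to surjections. Polynomial forms are extendable. A levelwise quasi-isomorphism of extendable simplicial CDGAs induces a quasi-isomorphism on every simplicial set \cite[\S10]{FHT}.

\subsection{Review of mixed Hodge theory}
Let $V$ be a variety over a field $K$ of characteristic zero, and let $D\subset V$ be a closed subvariety. Varieties may be singular or reducible. For the first three facts below see \cite{De,PS}.
\begin{enumerate}
\item[(H1)] There are proper hypercoverings $V_\bullet\to V$ and $D_\bullet\to D$ by smooth $K$-varieties, with a map $D_\bullet\to V_\bullet$ over the inclusion and compatible normal crossing compactifications. Over $\BC$, a proper hypercovering induces an isomorphism on cohomology, and the algebraic de Rham complex computes the cohomology of a smooth variety \cite{Gr}. The group $H^k(V(\BC),D(\BC);\BQ)$ has a mixed Hodge structure $(W,F)$. Here $F$ is induced by the degree of forms on the cone of the two logarithmic de Rham complexes.
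\item[(H2)] Pullbacks, connecting homomorphisms and cross products are morphisms of mixed Hodge structures. The Hodge types $(a,b)$ occurring in $H^*(D(\BC))$ satisfy $a,b\leq\dim D$.
\item[(H3)] A mixed Hodge structure $B$ has Deligne's decomposition $B\otimes\BC=\bigoplus I^{a,b}$, with $W_j=\bigoplus_{a+b\leq j}I^{a,b}$ and $F^j=\bigoplus_{a\geq j}I^{a,b}$. It is built from $W,F,\overline F$ by sums and intersections. It is functorial and compatible with tensor products; see also \cite[\S3]{CH}.
\item[(H4)] The base of an algebraic family of pairs of complex varieties has a finite partition into locally closed subvarieties with two properties. Over each part, the family of pairs is topologically locally trivial \cite{Ve}, and the weight filtration on the cohomology of the fibers is locally constant \cite{BE,Sa}.
\end{enumerate}
In (H4), the relative case of the last assertion follows from the absolute case, since $H^k(V,D)$ is a natural direct summand of $H^k(V\cup_DV)$.

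Suppose that $K\subset\BR$. Conjugation of complex points induces an involution $\iota$ of $B=H^k(V(\BC),D(\BC);\BQ)$ that preserves $W$. Let $\kappa$ be its antilinear extension to $B\otimes\BC$. It corresponds to conjugating the coefficients of algebraic differential forms. Hence $\kappa$ preserves $F$ and $\overline F$, and therefore every $I^{a,b}$.

\section{Minimal forms and integrals}\label{S:minimal}

We first need a definition of minimal forms that does not mention integration. Let $X$ be a semi-algebraic set over $R$. Consider a K\"ahler form $\mu=\sum f_0\,df_1\cdots df_k$ of the $R$-algebra of semi-algebraic functions on $X$. If $S\subset X$ is a Nash submanifold, the $f_i$ are Nash on a dense open semi-algebraic subset of $S$, and there $\mu$ defines a differential form. Call $\mu$ \emph{null} if this form vanishes for every $S$.

\begin{definition}
The CDGA $\omin^*(X)$ of \emph{minimal forms} is the quotient of the K\"ahler forms by the null forms.
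\end{definition}

A semi-algebraic map sends the strata of a suitable stratification of its source, by Nash maps, into the strata of a given stratification of its target. So null forms pull back to null forms, and $\omin^*$ is a contravariant functor. Clearly $\omin^k(X)=0$ for $k>\dim X$.

Every minimal form can be written as $f^*\omega$, with $f\colon X\to R^n$ semi-algebraic and $\omega$ a polynomial form. If $f^*\omega=0$, then $\omega$ is null on $f(X)$. Indeed, $f$ has a Nash section over a dense open subset of any Nash submanifold of $f(X)$.

\begin{definition}\label{D:integral}
An \emph{integral} on $R$ is a family of $R$-linear maps $\int_{I^k}\colon\omin^k(I^k)\to R$, $k\geq0$, with the following properties.
\begin{enumerate}
\item[(I1)] $\int_{I^0}1=1$.
\item[(I2)] For $\mu\in\omin^{k-1}(I^k)$,
\[
\int_{I^k}d\mu=\int_{\partial I^k}\mu:=\sum_{j=1}^k(-1)^{j-1}\int_{I^{k-1}}\bigl(\mu|_{t_j=1}-\mu|_{t_j=0}\bigr).
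\]
\item[(I3)] $\int_{I^{k+l}}\mu\times\nu=\int_{I^k}\mu\cdot\int_{I^l}\nu$, where $\mu\times\nu=\pr_1^*\mu\cdot\pr_2^*\nu$.
\end{enumerate}
It is \emph{rational} if $\tau=\int_Idt/(1+t^2)\neq0$ and \eqref{E:rational} holds.
\end{definition}

For $R=\BR$, a form is null exactly when its Lebesgue integral over every semi-algebraic chain vanishes. So $\omin^*$ is then the functor of \cite[\S5.2]{HLTV}. The Lebesgue integral satisfies (I1)--(I3) by \cite[Theorem 3.5 and Proposition 5.10]{HLTV}.

Given an integral and a semi-algebraic singular cube $c\colon I^k\to X$, put $\int_c\mu=\int_{I^k}c^*\mu$, and extend linearly to chains. Degenerate cubes give zero for dimension reasons, and $\int_cd\mu=\int_{\partial c}\mu$. The next lemma takes the place of additivity and change of variables.

\begin{lemma}\label{L:invariance}
Let $Z\subset Y$ be semi-algebraic sets with $\dim Z<k$ and $\dim Y\leq k$, and let $\mu\in\omin^k(Y)$. If $c$ is a $k$-chain in $Y$ with boundary in $Z$, then $\int_c\mu$ depends only on the class of $c$ in $H_k(Y,Z)$. In particular, a permutation of the coordinates multiplies $\int_{I^k}$ by its sign.
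\end{lemma}

\begin{proof}
We have $d\mu=0$ and $\mu|_Z=0$ for dimension reasons. So $\mu$ integrates to zero over boundaries and over chains in $Z$.
\end{proof}

\section{Existence of a rational integral}\label{S:exist}

This section is devoted to the following theorem.

\begin{thm}\label{T:exist}
Every real closed field has a rational integral.
\end{thm}

To integrate $f^*\omega$ over $I^k$, we will pair the polynomial form $\omega$ with a relative homology class in the Zariski closure of $f(I^k)$. We begin with the classical version of this pairing.

\subsection{Periods of polynomial forms}
A \emph{pair of level $k$} over a field $K$ of characteristic zero is a pair $P=(V,D)$ of closed subvarieties $D\subset V\subset\BA^n_K$, with $\dim V\leq k$ and $\dim D<k$. Let $\Omega(P)$ be the space of polynomial $k$-forms on $\BA^n_K$. For $K=R$, put
\[
B(P)=H^k(V(C),D(C);\BQ).
\]
This space is finite-dimensional by (S2), and conjugation on $C$ gives it an involution $\iota$. For a pair over a subfield of $\BC$, define $B(P)$ in the same way from the complex points.

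Both $\Omega$ and $B$ carry the following \emph{operations}.
\begin{enumerate}
\item[(a)] A polynomial map of the ambient spaces that carries one pair of level $k$ into another induces a pullback.
\item[(b)] If $(V,D)$ has level $k$ and $(D,D')$ has level $k-1$, there is an operation from $(D,D')$ to $(V,D)$. On $\Omega$ it is $d$. On $B$ it is the transpose of the boundary map in homology.
\item[(c)] For pairs $P,P'$ of levels $k,k'$, there is a cross product with values in the pair $(V\times V',\,D\times V'\cup V\times D')$ of level $k+k'$. On $B$ we normalize it by $\langle b\times b',z\times z'\rangle=\langle b,z\rangle\langle b',z'\rangle$.
\end{enumerate}

Over $\BR$, semi-algebraic chains have finite mass and satisfy Stokes' formula \cite[\S3]{HLTV}. A holomorphic $j$-form integrates to zero over any such chain in a complex variety of dimension $<j$, as one sees by stratifying the variety into complex manifolds. Thus, for a pair $P$ over a subfield of $\BC$, Lebesgue integration defines
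\[
\per\colon\Omega(P)\longrightarrow B(P)\otimes\BC.
\]
It commutes with (a), (b) and (c), by change of variables, Stokes' formula and Fubini's theorem respectively.

\begin{lemma}\label{L:periods}
Let $P$ be a pair of level $k$ over a field $K$ finitely generated over $\BQ$. There is a quotient $K$-vector space $H(P)$ of $\Omega(P)$ such that, for every embedding $\sigma\colon K\to\BC$, integration induces an isomorphism
\[
H(P)\otimes_{K,\sigma}\BC\longrightarrow B(P^\sigma)\otimes\BC.
\]
\end{lemma}

\begin{proof}
We first show that the kernel of $\per$ is defined over $K$, independently of $\sigma$. Choose hypercoverings over $K$ as in (H1). Let $\Omega^{\leq j}$ be the polynomial de Rham complex of $\BA^n_K$ modulo forms of degree $>j$. Forms of degree $>k$ pull back to zero on each term of $V_\bullet$, and forms of degree $\geq k$ pull back to zero on each term of $D_\bullet$. Using Godement resolutions, we get a commutative square of complexes
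\[
\begin{CD}
\Omega^{\leq k}@>>>\mathbf R\Gamma(V_\bullet,\Omega^*)\\
@VVV @VVV\\
\Omega^{\leq k-1}@>>>\mathbf R\Gamma(D_\bullet,\Omega^*).
\end{CD}
\]
Take $H^k$ of the homotopy fibers of the two columns. This gives a $K$-linear map $\Omega(P)\to H^k_{dR}(V,D)$. Let $H(P)$ be its image.

Extend scalars by $\sigma$. Integration over semi-algebraic simplices maps this square to the square formed by the sheafified semi-algebraic singular cochains on the complex points of $V,D,V_\bullet,D_\bullet$. By (H1), this map is a quasi-isomorphism on the right column, and the horizontal maps of the target square are quasi-isomorphisms. So $\per$ factors as
\[
\Omega(P)\otimes_\sigma\BC\longrightarrow H^k_{dR}(V,D)\otimes_\sigma\BC\cong B(P^\sigma)\otimes\BC.
\]
Hence the map in the statement is well defined and injective.

For surjectivity we work over $\BC$. We must show that every nonzero $z\in H_k(V,D;\BC)$ pairs nontrivially with a polynomial form. If $\partial z\neq0$ in $H_{k-1}(D;\BC)$, it suffices by Stokes' formula to detect $\partial z$. Otherwise $z$ comes from a nonzero class in $H_k(V;\BC)$. So it is enough to detect a cycle $z$ that is not a boundary in a variety $Y=\{g_1=\dots=g_m=0\}\subset\BC^n$.

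Let $U_0$ be an open neighborhood of $Y$ that retracts onto $Y$. For $r$ large, and then $\varepsilon$ small, the polynomial polyhedron
\[
U=\{x\in\BC^n:|x_i|<r\text{ and }|g_j(x)|<\varepsilon\text{ for all }i,j\}
\]
contains the support of $z$ and lies in $U_0$. So $z$ is not a boundary in $U$. The cohomology of $U$ is computed by holomorphic forms, and holomorphic functions on $U$ are locally uniform limits of polynomials \cite[\S2.7]{Ho}. Hence some holomorphic form, and then some polynomial form, has nonzero integral over $z$.
\end{proof}

Let $\BT\subset\BA^2$ be the circle $x^2+y^2=1$, and let $\vartheta=x\,dy-y\,dx$. Define
\begin{equation}\label{E:loop}
\ell\colon R\longrightarrow\BT(R)\subset C,\qquad
\ell(t)=\Bigl(\frac{1+it}{1-it}\Bigr)^4,\qquad\text{so that}\quad
\ell^*\vartheta=\frac{8\,dt}{1+t^2}.
\end{equation}
The loop $\ell|_I$ goes once around the circle. Let $e\in B(\BT,\emptyset)$ be the dual generator; it is fixed by $\iota$. Call a pair of level $k\geq1$ \emph{toric} if it has the form $(\BT^k,D)$.

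\begin{lemma}\label{L:toric}
Let $P=(\BT^k,D)$ be a toric pair over $\BR$. Then $B(P)=W_{2k}B(P)$, and restriction induces an isomorphism $\gr^W_{2k}B(P)\to B(\BT^k,\emptyset)=\BQ\,e^{\times k}$. Moreover, $\per(\vartheta^{\times k})$ is a nonzero element of $I^{k,k}$.
\end{lemma}

\begin{proof}
The coordinate $z=x+iy$ identifies $\BT(\BC)$ with $\BC^\times$ and $\vartheta$ with $dz/(iz)$. So $B(\BT^k,\emptyset)$ has type $(k,k)$, and $\per(\vartheta^{\times k})$ restricts to $(2\pi)^ke^{\times k}\neq0$. The kernel of restriction is a quotient of $H^{k-1}(D(\BC))$. By (H2), its types $(a,b)$ satisfy $a,b\leq k-1$. This proves the assertions about $W$, and shows that $F^k=I^{k,k}$.

Let $\omega_0$ be the pullback of $\vartheta^{\times k}$ to the term $V_0$ of a hypercovering as in (H1). Up to a constant, it is a product of $k$ logarithmic derivatives of units. So it has logarithmic poles on the compactification. The class $\per(\vartheta^{\times k})$ is represented in the cone by $(\omega_0,0)$, as in the proof of Lemma~\ref{L:periods}. It therefore lies in $F^k$.
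\end{proof}

\subsection{Transport to a real closed field}
Suppose that the spaces $B(P)$, for all pairs over $R$, have filtrations $W$ that are respected by the operations. A \emph{splitting} over a field $K\supset\BQ$ is a family of filtered isomorphisms
\[
s_P\colon\gr^WB(P)\otimes K\longrightarrow B(P)\otimes K
\]
that induce the identity on $\gr^W$ and commute with the operations.

\begin{prop}\label{P:transport}
There is a real closed field $R^*\supset R$ with the following properties. Put $C^*=R^*(i)$, and let $\kappa$ be the antilinear extension of $\iota$ to $B(P)\otimes C^*$.
\begin{enumerate}
\item For each pair $P$ over $R$, there are a quotient $H(P)$ of $\Omega(P)$ and an $\iota$-stable filtration $W$ of $B(P)$. The operations descend to $H$ and respect $W$.
\item There are isomorphisms $\per^*\colon H(P)\otimes_RC^*\to B(P)\otimes C^*$ that commute with the operations. The image of $H(P)$ is fixed by $\kappa$.
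\item There is a splitting $s^*$ over $C^*$ that commutes with $\kappa$.
\item Let $P=(V,D)$ have level $k$. If $\omega\in\Omega(P)$ vanishes on the smooth locus of each $k$-dimensional component of $V$, then its class in $H(P)$ is zero.
\item Let $P$ be toric of level $k$. Then $B(P)=W_{2k}B(P)$, and $\gr^W_{2k}B(P)$ maps isomorphically to $\BQ\,e^{\times k}$. Moreover, $\per^*(\vartheta^{\times k})$ spans $s^*(\gr^W_{2k}B(P)\otimes C^*)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of field embeddings $\sigma\colon K\to\BR$, where $K$ runs through the finitely generated subfields of $R$. We do not ask that $\sigma$ preserve the order. Let $a\in R^m$, and let $S\subset\BR^m$ be a semi-algebraic set defined over $\BQ$ whose extension to $R$ contains $a$. Put
\[
\Sigma(a,S)=\{\sigma:\sigma(a)\text{ is defined and lies in }S\}.
\]
This set is not empty. Indeed, after a cell decomposition over $\BQ$, we may assume that $S$ is a connected Nash manifold on which all rational polynomial relations of $a$ hold. A rational polynomial that does not vanish at $a$ has a nowhere dense zero set in $S$. By Baire's theorem, some $b\in S$ satisfies exactly the same rational polynomial relations as $a$. Then $a\mapsto b$ defines an element of $\Sigma(a,S)$.

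The sets $\Sigma(a,S)$ are closed under finite intersections, so they all lie in some ultrafilter on $\Sigma$. The words ``almost all'' will refer to this ultrafilter. Let $R^*$ be the corresponding ultrapower of $\BR$. It is real closed, and $a\mapsto(\sigma(a))_\sigma$ embeds $R$ in it. By quantifier elimination, any first-order statement with parameters that holds in $R$ becomes, for almost all $\sigma$, a statement that holds in $\BR$.

Let $P=(V,D)$ be a pair of level $k$ over $R$. By (S2), choose a semi-algebraic homotopy equivalence $\phi\colon(L,L_0)\to(V(C),D(C))$ from a pair of finite simplicial complexes. For almost all $\sigma$, applying $\sigma$ to the parameters gives a pair $P^\sigma$ over $\BR$ and a homotopy equivalence $\phi^\sigma$. We identify
\[
B(P)=H^k(L,L_0;\BQ)=B(P^\sigma).
\]
Any relation between homology classes is witnessed by a finite semi-algebraic chain, so it persists for almost all $\sigma$. Hence $\iota$, and any one given operation, commute with these identifications for almost all $\sigma$.

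We claim that the weight filtration of $B(P^\sigma)$, viewed on $B(P)$, is the same for almost all $\sigma$. Let $a\in R^m$ list the parameters of $P$ and $\phi$. Replacing $a$ by a variable $b$ in the equations of $P$ gives an algebraic family of pairs $P_b$ over $\BC^m$. There is a set $S$ as above such that $\phi_b$ is a homotopy equivalence for all $b\in S$. Partition $S$ into finitely many connected semi-algebraic sets with two properties: each lies in one part of the partition in (H4), and over each the map $(b,x)\mapsto\phi_b(x)$ is continuous. The second property can be achieved by \cite[Chapter 6, \S2]{vdD}. Over each of these sets, $\phi_b^*$ trivializes the local system of cohomology groups, so the filtration $\phi_b^*W$ is constant. One of these finitely many sets contains $\sigma(a)$ for almost all $\sigma$. This proves the claim and defines $W$ on $B(P)$.

Choose a model $P_0$ of $P$ over a finitely generated subfield $K_0\subset R$. Put $H(P)=H(P_0)\otimes_{K_0}R$, with $H(P_0)$ as in Lemma~\ref{L:periods}. In fixed bases, that lemma gives an invertible complex matrix for almost all $\sigma$. These matrices define an isomorphism $\per^*$ over $C^*$. It sends the class of $\omega\in\Omega(P)$ to $(\per(\omega^\sigma))_\sigma$. This last map commutes with the operations, and its kernel is the kernel of $\Omega(P)\to H(P)$. So the operations descend to $H$. Its values are fixed by $\kappa$, because $\omega^\sigma$ has real coefficients. This proves (1) and (2).

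For almost all $\sigma$, split $W$ by sending $\gr^W_j$ to the subspace $\bigoplus_{a+b=j}I^{a,b}$ of $B(P^\sigma)\otimes\BC$. These maps define $s^*$. It commutes with the operations by (H2) and (H3), and with $\kappa$ because $\kappa$ preserves each $I^{a,b}$. This proves (3), and (5) follows from Lemma~\ref{L:toric}.

Finally, the hypothesis of (4) is algebraic, so it passes to $\omega^\sigma$ for almost all $\sigma$. Then $\omega^\sigma$ vanishes on every stratum of a stratification of $V^\sigma(\BC)$ into complex manifolds. So all its periods are zero.
\end{proof}

\subsection{Descent}
The next lemma will be used twice. The compactness argument in its proof is of the kind introduced by Hochschild and Mostow \cite{HoMo}. See \cite{Wi} for the analogous statement over an algebraically closed field.

\begin{lemma}\label{L:descent}
Let $K\subset K'$ be fields, and let $(G_j)_{j\in J}$ be linear algebraic groups over $K$. Assume either that $K$ and $K'$ are real closed, or that $K=\BQ$ and every $G_j$ is unipotent. By a \emph{condition} we mean a closed $K$-subvariety of a finite subproduct of $\prod G_j$ that is stable under $(x,y,z)\mapsto xy^{-1}z$. If a set of conditions has a common solution in $\prod G_j(K')$, then it has one in $\prod G_j(K)$.
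\end{lemma}

\begin{proof}
Finitely many of the conditions define a variety $Z$ with a $K'$-point. In the real closed case, $Z$ has a $K$-point by the Tarski--Seidenberg principle. In the unipotent case, $Z$ is a torsor under the unipotent $\BQ$-group $Z^{-1}Z$. Such a torsor has a rational point \cite[III.2.1]{Se}.

Call a subgroup of a finite subproduct of $\prod G_j(K)$ \emph{tame} if it is semi-algebraic, in the real closed case, or if it is the group of rational points of an algebraic subgroup, in the unipotent case. Tame subgroups are stable under finite intersections and projections, and they satisfy the descending chain condition. In the real closed case, this last property holds because a proper tame subgroup of a tame group has smaller dimension or fewer semi-algebraically connected components. In the unipotent case, all three properties follow on passing to Lie algebras.

A \emph{cylinder} is the preimage in $\prod G_j(K)$ of a coset of a tame subgroup. Our conditions define cylinders with the finite intersection property. By Zorn's lemma, they lie in a maximal family $\mathcal F$ of cylinders with this property. This family is closed under finite intersections.

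Fix $j$. The projections to $G_j(K)$ of the members of $\mathcal F$ form a directed family of cosets of tame subgroups. It has a smallest member, in which we choose a point $x_j$. The cylinder of all elements with $j$th coordinate $x_j$ meets every member of $\mathcal F$, so it belongs to $\mathcal F$. Each condition involves only finitely many coordinates, and it meets the intersection of the corresponding cylinders. Hence $(x_j)_{j\in J}$ satisfies it.
\end{proof}

\begin{lemma}\label{L:split}
There is a splitting $s$ over $\BQ$ that commutes with $\iota$.
\end{lemma}

\begin{proof}
For each $P$, let $G_P$ be the unipotent group of filtered automorphisms of $B(P)$ that act trivially on $\gr^W$. Choosing one filtered isomorphism $\gr^WB(P)\to B(P)$ that induces the identity identifies all such isomorphisms with $G_P$. Commuting with a given operation is a condition in the sense of Lemma~\ref{L:descent}, and $s^*$ is a common solution. So there is a splitting $s_0$ over $\BQ$.

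The family $s_1=\iota s_0\iota$ is another splitting. Put $u=s_1s_0^{-1}$. This is a family of unipotent automorphisms that commutes with the operations, and $\iota u\iota=u^{-1}$. The commutation of $u^t=\exp(t\log u)$ with an operation is a polynomial identity in $t$. It holds for all integers, hence for $t=1/2$. Thus $s=u^{1/2}s_0$ is a splitting, and $\iota s\iota=u^{-1/2}s_1=s$.
\end{proof}

For a toric pair $P$ of level $k$, let $v_P\in B(P)$ be the unique element of $s(\gr^W_{2k}B(P))$ that restricts to $e^{\times k}$. It is a rational class, and it is fixed by $\iota$. For any pair $P$, let $B_R(P)$ be the $R$-subspace of $B(P)\otimes C$ fixed by $\kappa$.

\begin{prop}\label{P:p}
There are $R$-linear isomorphisms $p_P\colon H(P)\to B_R(P)$ that commute with the operations, and a constant $c\in R^\times$, such that
\[
p_P(\vartheta^{\times k})=c^k\,v_P
\]
for every toric pair $P$ of level $k$.
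\end{prop}

\begin{proof}
Consider $p^*=s\circ(s^*)^{-1}\circ\per^*$. By Proposition~\ref{P:transport} and Lemma~\ref{L:split}, it commutes with the operations and sends $H(P)$ to elements fixed by $\kappa$. So it restricts to isomorphisms
\[
H(P)\otimes_RR^*\longrightarrow B_R(P)\otimes_RR^*.
\]
For toric $P$, it carries the line spanned by $\vartheta^{\times k}$ to the line spanned by $v_P$, by Proposition~\ref{P:transport}(5).

Choosing one isomorphism $H(P)\to B_R(P)$ identifies all such isomorphisms with a general linear group over $R$. Commuting with an operation is a condition in the sense of Lemma~\ref{L:descent}. So is carrying a given line to a given line. The real closed case of that lemma gives a family $p$ over $R$ with all these properties.

For toric $P$ we now have $p_P(\vartheta^{\times k})=c_Pv_P$ with $c_P\in R^\times$. Let $c$ be this constant for $(\BT,\emptyset)$. Compatibility with cross products shows that the constant for $(\BT^k,\emptyset)$ is $c^k$. Compatibility with restriction to $(\BT^k,\emptyset)$ then gives $c_P=c^k$.
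\end{proof}

\subsection{Construction of the integral}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
Write $\mu\in\omin^k(I^k)$ as $f^*\omega$, with $f\colon I^k\to R^n$ and $\omega$ polynomial. Choose a pair $P=(V,D)$ of level $k$ in $\BA^n_R$ with $f(I^k)\subset V$ and $f(\partial I^k)\subset D$. The Zariski closures are one such choice. Define
\begin{equation}\label{E:defint}
\int_{I^k}\mu=\bigl\langle p_P(\omega),\,f_*[I^k]\bigr\rangle.
\end{equation}
The class $f_*[I^k]\in H_k(V(C),D(C))$ is fixed by conjugation, and $p_P(\omega)$ is fixed by $\kappa$. So this number lies in $R$.

We check that it is well defined. Two choices of $P$ are contained in their union, so by operation (a) the choice of $P$ is immaterial. By (a) again, $(f,\phi^*\omega)$ and $(\phi f,\omega)$ give the same value for any polynomial map $\phi$. Two presentations $(f,\omega)$ and $(f',\omega')$ can therefore be rewritten using the single map $(f,f')$. It remains to show that \eqref{E:defint} vanishes when $f^*\omega=0$.

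In that case $\omega$ is null on $f(I^k)$. Let $V$ be the Zariski closure of $f(I^k)$. Each $k$-dimensional component of $V$ is the Zariski closure of a $k$-dimensional Nash submanifold of $f(I^k)$. So $\omega$ vanishes on a Zariski dense subset of the smooth locus of that component, and hence on the whole smooth locus. By Proposition~\ref{P:transport}(4), $p_P(\omega)=0$. Thus \eqref{E:defint} is well defined. It is $R$-linear, since two forms can be presented using the same $f$.

For the pair $(\BA^0,\emptyset)$ of level $0$, operation (c) gives $p(1)^2=p(1)$, and $p(1)\neq0$. This proves (I1). Operation (c) also gives (I3). For (I2), write the $(k-1)$-form as $f^*\omega$. Let $V$, $D$ and $D'$ be the Zariski closures of the images of $I^k$, of its $(k-1)$-skeleton and of its $(k-2)$-skeleton. By (b),
\[
\bigl\langle p_{(V,D)}(d\omega),f_*[I^k]\bigr\rangle
=\bigl\langle p_{(D,D')}(\omega),f_*\partial[I^k]\bigr\rangle.
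\]
The right side is the signed sum of the integrals over the faces.

Finally, let $f_1,\dots,f_k\colon I^k\to R$ be semi-algebraic, and put $f=(\ell f_1,\dots,\ell f_k)\colon I^k\to\BT^k(R)$. Let $P=(\BT^k,D)$, where $D$ is the Zariski closure of $f(\partial I^k)$. By \eqref{E:loop} and Proposition~\ref{P:p},
\[
\int_{I^k}\frac{df_1}{1+f_1^2}\cdots\frac{df_k}{1+f_k^2}
=\Bigl(\frac c8\Bigr)^k\bigl\langle v_P,f_*[I^k]\bigr\rangle.
\]
The last pairing is rational. For $k=1$ and $f_1(t)=t$ it equals $1$, so $\tau=c/8\neq0$. This proves \eqref{E:rational}.
\end{proof}

\section{PA forms}\label{S:PA}

From now on we fix an integral on $R$.

\subsection{The algebra of PA forms}
A \emph{$k$-test} in a semi-algebraic set $X$ is a pair $(g,\nu)$, where $g\colon I^m\to X$ is semi-algebraic and $\nu\in\omin^{m-k}(I^m)$. A form $\mu\in\omin^{k+l}(X\times I^l)$ defines a function $\fint_{I^l}\mu$ on $k$-tests by
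\[
\Bigl\langle\fint_{I^l}\mu,\,(g,\nu)\Bigr\rangle=\int_{I^m\times I^l}\nu\cdot(g\times\id)^*\mu.
\]
Here and below we omit pullbacks along projections from the notation.

\begin{definition}
A \emph{PA form of degree $k$} on $X$ is a function on $k$-tests that equals $\fint_{I^l}\mu$ for some $l$ and $\mu$. We write $\ompa^k(X)$ for the set of these.
\end{definition}

Suppose that $\epsilon\in\omin^1(I)$ has integral $1$; for example, $\epsilon=dt$. Then (I3) gives
\begin{equation}\label{E:stab}
\fint_{I^l}\mu=\fint_{I^{l+1}}\mu\times\epsilon.
\end{equation}
So finitely many PA forms can be written with the same $l$, and $\ompa^k(X)$ is an $R$-vector space. It is zero for $k<0$ and for $k>\dim X$. Composing tests with a map $f$ defines $f^*$, and $f^*\fint\mu=\fint(f\times\id)^*\mu$.

Define the differential by
\[
(-1)^{\deg\nu}\langle d\alpha,(g,\nu)\rangle
=\langle\alpha,(g,\nu)|_{\partial I^m}\rangle-\langle\alpha,(g,d\nu)\rangle,
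\]
where the first term on the right is a signed sum over faces. Apply (I2) to $\nu\cdot(g\times\id)^*\mu$ on $I^m\times I^l$. For $\mu$ of degree $k+l$ this gives
\begin{equation}\label{E:d}
d\fint_{I^l}\mu=\fint_{I^l}d\mu+(-1)^k\fint_{\partial I^l}\mu.
\end{equation}
Hence $d$ preserves PA forms, and $d^2=0$.

For $\alpha=\fint_{I^l}\mu$ of degree $k$ and $\beta=\fint_{I^{l'}}\mu'$ of degree $k'$, put
\begin{equation}\label{E:product}
\alpha\beta=(-1)^{lk'}\fint_{I^l\times I^{l'}}\mu\mu'.
\end{equation}

\begin{prop}\label{P:cdga}
These formulas make $\ompa^*$ a contravariant functor to CDGAs over $R$, with $\ompa^*(\mathrm{pt})=R$. Taking $l=0$ embeds $\omin^*(X)$ as a sub-CDGA of $\ompa^*(X)$.
\end{prop}

\begin{proof}
Let $\pr\colon I^m\times I^l\to I^m$ be the projection. The value of \eqref{E:product} on $(g,\nu)$ is
\[
(-1)^{lk'}\bigl\langle\beta,\,(g\circ\pr,\ \nu\cdot(g\times\id)^*\mu)\bigr\rangle.
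\]
So it does not depend on the presentation of $\beta$. Exchanging $\mu$ and $\mu'$ gives the sign $(-1)^{(k+l)(k'+l')}$. Exchanging the two cubes gives the sign $(-1)^{ll'}$, by Lemma~\ref{L:invariance}. Hence $\beta\alpha=(-1)^{kk'}\alpha\beta$ for the given presentations. It follows that the product does not depend on the presentation of $\alpha$ either.

Bilinearity follows from \eqref{E:stab}. Associativity follows from the identity $lk'+(l+l')k''=l'k''+l(k'+k'')$. For the Leibniz rule, \eqref{E:d} gives
\begin{align*}
(-1)^{lk'}d(\alpha\beta)={}&\fint_{I^l\times I^{l'}}d\mu\,\mu'+(-1)^{k+k'}\fint_{\partial I^l\times I^{l'}}\mu\mu'\\
&+(-1)^{k+l}\fint_{I^l\times I^{l'}}\mu\,d\mu'+(-1)^{k+k'+l}\fint_{I^l\times\partial I^{l'}}\mu\mu'.
\end{align*}
The first line on the right is $(-1)^{lk'}d\alpha\,\beta$, and the second is $(-1)^{lk'+k}\alpha\,d\beta$.

If $X$ is a point, then $\fint_{I^l}\mu=(\int_{I^l}\mu)\cdot1$ by (I3), and $1\neq0$ by (I1).

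Finally, let $\mu\in\omin^k(X)$ be nonzero. There is a Nash embedding $g\colon I^k\to X$ with $g^*\mu=h\,dt_1\cdots dt_k$, where $h$ is a nowhere vanishing semi-algebraic function. Then $\mu$ takes the value $1$ on the test $(g,1/h)$.
\end{proof}

For a singular $k$-cube $c$ and $\alpha\in\ompa^k(X)$, put $\int_c\alpha=\langle\alpha,(c,1)\rangle$. Then $\int_cd\alpha=\int_{\partial c}\alpha$, and
\begin{equation}\label{E:test}
\langle\alpha,(g,\nu)\rangle=\int_{I^m}\nu\cdot g^*\alpha.
\end{equation}
Since PA forms vanish above the dimension, they integrate to zero over degenerate cubes, and Lemma~\ref{L:invariance} holds for them with the same proof.

\subsection{Rational PA forms}
Suppose that the integral is rational, and put
\[
\eta=\tau^{-1}\frac{dt}{1+t^2}\in\omin^1(R).
\]

\begin{definition}
A minimal form on $Y$ is \emph{angular} if it lies in the $\BQ$-algebra generated by the forms $f^*\eta$, for $f\colon Y\to R$ semi-algebraic. We let $\omq^*(X)\subset\ompa^*(X)$ consist of the forms $\fint_{I^l}\mu$ with $\mu$ angular.
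\end{definition}

Angular forms are closed, and they are stable under products and pullbacks. Use \eqref{E:stab} with $\epsilon=\eta|_I$, together with \eqref{E:d} and \eqref{E:product}. It follows that $\omq^*$ is a subfunctor of $\ompa^*$ with values in CDGAs over $\BQ$. Condition \eqref{E:rational} says exactly that
\[
\omq^*(\mathrm{pt})=\BQ.
\]

\section{Equivalence with $\Apl$}\label{S:equiv}

We treat two cases together. Let $(A,\BK,\epsilon)$ be either $(\ompa^*,R,dt)$ or, if the integral is rational, $(\omq^*,\BQ,\eta|_I)$. In both cases $A(\emptyset)=0$ and $A(\mathrm{pt})=\BK$.

\begin{thm}\label{T:equiv}
There is a simplicial CDGA $E_\bullet$ over $\BK$ such that, for every semi-algebraic set $X$ over $R$, there are natural quasi-isomorphisms of CDGAs
\[
A(X)\xrightarrow{\ a_X\ }E(S_\bullet X)\xleftarrow{\ b_X\ }\Apl(X;\BK).
\]
Integration over chains induces an isomorphism $H^*(A(X))\cong H^*(X;\BK)$. For a rational integral, $\omq^*(X)\otimes_\BQ R\to\ompa^*(X)$ is a quasi-isomorphism.
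\end{thm}

We first prove that $A$ is homotopy invariant and satisfies gluing along closed subsets.

\subsection{Homotopy invariance}

\begin{lemma}\label{L:homotopy}
Semi-algebraically homotopic maps induce chain homotopic maps on $A$.
\end{lemma}

\begin{proof}
Define $\Theta\colon A^k(X\times I)\to A^{k-1}(X)$ by $\Theta\fint_{I^l}\mu=\fint_{I\times I^l}\mu$. This is well defined, because
\[
\langle\Theta\alpha,(g,\nu)\rangle=\langle\alpha,(g\times\id_I,\nu)\rangle.
\]
We have $\partial(I\times I^l)=\partial I\times I^l-I\times\partial I^l$. So \eqref{E:d} gives
\[
\Theta\,d\alpha-d\,\Theta\alpha=(-1)^k\bigl(\alpha|_{X\times1}-\alpha|_{X\times0}\bigr).\qedhere
\]
\end{proof}

\subsection{Gluing along closed subsets}

\begin{lemma}\label{L:glue}
Let $X$ be a semi-algebraic set.
\begin{enumerate}
\item If $Z\subset X$ is closed and semi-algebraic, then $A(X)\to A(Z)$ is surjective.
\item Let $X_1,\dots,X_r$ be closed semi-algebraic subsets that cover $X$. Forms $\alpha_i\in A(X_i)$ that agree on the intersections are the restrictions of a unique $\alpha\in A(X)$.
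\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use (S1) to extend the functions occurring in $\mu$ from $Z\times I^l$ to $X\times I^l$.

For uniqueness in (2), suppose that $\alpha$ vanishes on every $X_i$, and let $(g,\nu)$ be a test. Triangulate $I^m$ compatibly with $\partial I^m$ and with the sets $g^{-1}(X_i)$. Relative to the $(m-1)$-skeleton, the fundamental class of $I^m$ is a linear combination of singular cubes, each lying in some $g^{-1}(X_i)$. The form $\nu\cdot g^*\alpha$ vanishes on each of these sets. By \eqref{E:test} and Lemma~\ref{L:invariance}, $\langle\alpha,(g,\nu)\rangle=0$.

For existence, uniqueness and induction reduce us to $r=2$. After subtracting an extension of $\alpha_1$ to $X$, we may assume that $\alpha_1=0$. Then $\alpha_2$ vanishes on $Z=X_1\cap X_2$. Let $\beta\in A(X)$ extend $\alpha_2$.

By (S1), choose a closed neighborhood $N$ of $Z$ in $X_2$ and a retraction $N\to Z$. Extend it by the identity to a retraction $q\colon X_1\cup N\to X_1$. The form $q^*(\beta|_{X_1})$ equals $\beta$ on $X_1$ and vanishes on $N$. Extend it to $\beta'\in A(X)$.

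The closure $N'$ of $X_2\setminus N$ in $X$ is disjoint from $X_1$. Choose a semi-algebraic function $\rho\colon X\to I$ that equals $1$ on $X_1$ and $0$ on $N'$. Define $h\colon X\times I\to I$ by $h(x,t)=\rho(x)t$, and put
\[
\chi=\fint_Ih^*\epsilon\in A^0(X).
\]
Then $\chi|_{X_1}=1$ and $\chi|_{N'}=0$. The form $\alpha=\beta-\chi\beta'$ vanishes on $X_1$, and it agrees with $\alpha_2$ on $N$ and on $N'$. By uniqueness, it agrees with $\alpha_2$ on $X_2=N\cup N'$.
\end{proof}

\subsection{The weak equivalence}
Call a contravariant functor $T$ from semi-algebraic sets to cochain complexes \emph{cohomological} if it has the following three properties.
\begin{itemize}
\item $T(\emptyset)=0$.
\item $T$ takes semi-algebraic homotopy equivalences to quasi-isomorphisms.
\item If a finite simplicial complex $L$ is the union of subcomplexes $L_1$ and $L_2$, then $T(L)$ maps quasi-isomorphically to the homotopy fiber of $T(L_1)\oplus T(L_2)\to T(L_1\cap L_2)$.
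\end{itemize}
The functor $A$ is cohomological by Lemmas~\ref{L:homotopy} and~\ref{L:glue}. By (S3), so are $\Apl(-;\BK)$ and the semi-algebraic singular cochains with values in $\BK$.

\begin{lemma}\label{L:criterion}
A natural transformation of cohomological functors that is a quasi-isomorphism on a point is a quasi-isomorphism on every semi-algebraic set.
\end{lemma}

\begin{proof}
By (S2), it suffices to treat a finite simplicial complex $L$. We use induction on the number of simplices. Write $L=L'\cup\Delta$, where $\Delta$ is a closed simplex of maximal dimension and $L'\cap\Delta=\partial\Delta$. The assertion holds for $L'$ and $\partial\Delta$ by induction, and for $\Delta$ by homotopy invariance. The five lemma gives it for $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:equiv}]
Let $(\Apl)_n$ be the algebra of rational polynomial forms on $\Delta^n$, and put
\[
E_n=A(\Delta^n)\otimes_\BQ(\Apl)_n.
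\]
By the Eilenberg--Zilber theorem, the tensor product of a contractible simplicial vector space with any simplicial vector space is contractible. Hence $E_\bullet$ is extendable. By Lemma~\ref{L:homotopy}, the inclusion $\BK\otimes_\BQ(\Apl)_n\to E_n$ is a quasi-isomorphism for every $n$. By Section~\ref{S:Sullivan}, it induces a quasi-isomorphism $b_X$. In particular, $X\mapsto E(S_\bullet X)$ is cohomological.

Define $a_X(\alpha)=\{\sigma^*\alpha\otimes1\}_{\sigma\in S_\bullet X}$. This is a natural map of CDGAs. On a point it is the identity of $\BK$, so Lemma~\ref{L:criterion} shows that it is always a quasi-isomorphism.

The integral of a form in $A(X)$ over a singular cube lies in $\BK$; in the rational case this is \eqref{E:rational}. So integration maps $A(X)$ naturally to the cubical cochains with values in $\BK$. By Lemma~\ref{L:criterion}, this map is a quasi-isomorphism. The same lemma applies to $\omq^*\otimes_\BQ R\to\ompa^*$.
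\end{proof}

Natural maps of CDGAs commute with the K\"unneth maps $\alpha\otimes\beta\mapsto\pr_1^*\alpha\cdot\pr_2^*\beta$. The equivalence of Theorem~\ref{T:equiv} is therefore symmetric monoidal in the sense of \cite[\S7]{HLTV}.

For $R=\BR$, the theorem extends to the PA spaces of \cite{KS}. As in \cite[\S1]{HM}, we take these to be locally compact Hausdorff spaces glued from a locally finite family of compact semi-algebraic sets. For such a space $X$, let $A(X)$ be the inverse limit of $A(Z)$ over the compact semi-algebraic subspaces $Z\subset X$, and let $S_\bullet X=\bigcup_ZS_\bullet Z$.

\begin{cor}
For every PA space $X$, the maps $a_X$ and $b_X$ are natural quasi-isomorphisms.
\end{cor}

\begin{proof}
All three functors take disjoint unions to products, so we may assume that $X$ is connected. Then its compact semi-algebraic subspaces have a cofinal sequence $Z_1\subset Z_2\subset\cdots$. The zigzag for $X$ is the inverse limit of the zigzags for the $Z_n$. The three towers have surjective transition maps, by Lemma~\ref{L:glue}(1) and extendability. A levelwise quasi-isomorphism of such towers induces a quasi-isomorphism on inverse limits.
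\end{proof}

\section{Integration along the fiber}\label{S:fiber}

Let $\pi\colon Y\to X$ be an oriented semi-algebraic bundle as in \cite[Definition 8.1]{HLTV}. Its fiber $M$ is a closed and bounded oriented semi-algebraic $l$-manifold, possibly with boundary. Call a closed semi-algebraic subset of $X$ \emph{small} if the oriented bundle is trivial over it. Finitely many small subsets cover $X$.

Suppose that $g\colon I^m\to X$ has its image in a small subset. Then the pullback $g^*Y\cong I^m\times M$ is an oriented manifold with boundary, and it comes with a map $\hat g\colon g^*Y\to Y$. By Lemma~\ref{L:invariance}, a PA form of degree $m+l$ on $g^*Y$ has a well-defined integral over the fundamental class.

\begin{prop}
There is a unique linear map $\pi_*\colon A^{k+l}(Y)\to A^k(X)$ such that
\[
\langle\pi_*\alpha,(g,\nu)\rangle=\int_{g^*Y}\nu\cdot\hat g^*\alpha
\]
whenever $g$ has its image in a small subset.
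\end{prop}

\begin{proof}
Represent the fundamental class of $M$ by a cubical chain $\sum n_jc_j$. For a small subset $Z$ with a trivialization $h\colon Z\times M\to Y$, put
\[
\beta_Z=\sum_jn_j\,\Theta^l\bigl(h\circ(\id\times c_j)\bigr)^*\alpha\ \in A^k(Z).
\]
Here $\Theta$ is the operator from the proof of Lemma~\ref{L:homotopy}. The form $\beta_Z$ satisfies the required formula for all tests in $Z$. That formula does not involve $h$, so the $\beta_Z$ agree on intersections. Existence and uniqueness now follow from Lemma~\ref{L:glue}(2).
\end{proof}

\begin{example}
Suppose that the integral is rational. The map $\ell$ has a semi-algebraic section $f$ over the closed upper half of the circle, and another over the closed lower half. On each half, $\vartheta/(8\tau)=f^*\eta$ by \eqref{E:loop}. By Lemma~\ref{L:glue}, the normalized angle form $\vartheta/(8\tau)$ lies in $\omq^1(\BT(R))$. Consequently $\omq^*$ contains every fiber integral of a product of pullbacks of this form. These are the integrals that Kontsevich \cite{Ko} attaches to graphs for configurations in the plane, now computed with a rational integral.
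\end{example}

\section{Differences between this paper and \cite{HLTV}}\label{S:diff}

\subsection{The two definitions of PA forms}
In \cite{HLTV}, a PA form is a cochain obtained by integrating a minimal form along a strongly continuous family of chains. We have used only constant families of cubes, and we have evaluated on tests instead of chains. For the Lebesgue integral this makes no difference.

\begin{prop}\label{P:compare}
For the Lebesgue integral on $\BR$ and every semi-algebraic set $X$, the CDGA $\ompa^*(X)$ of Section~\ref{S:PA} is naturally isomorphic to that of \cite[\S5.4]{HLTV}.
\end{prop}

\begin{proof}
For $\alpha=\fint_{I^l}\mu$, let $\ev(\alpha)$ be the fiber integral of $\mu$ along the constant family $I^l$, in the sense of \cite{HLTV}. Its value on a singular cube $g$ is $\langle\alpha,(g,1)\rangle$. Singular cubes generate the chains of \cite{HLTV}, so $\ev$ is a well-defined natural map of complexes.

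By \eqref{E:product}, Lemma~\ref{L:invariance} and (I3), the cochain $\ev(\pr_1^*\alpha\cdot\pr_2^*\beta)$ takes the value $\int_g\alpha\cdot\int_{g'}\beta$ on a product $g\times g'$. It takes the value zero if the dimensions of $g$ and $g'$ are not the degrees of $\alpha$ and $\beta$. This property characterizes the cross product \cite[Proposition 5.31]{HLTV}. So $\ev$ is multiplicative. If $\ev(\alpha)=0$, it follows that $\ev(\nu\cdot g^*\alpha)=0$ for every test $(g,\nu)$. Then $\alpha=0$ by \eqref{E:test}. Thus $\ev$ is injective.

Let $\alpha'$ be a PA form in the sense of \cite{HLTV}. By \cite[Definitions 5.13 and 5.20]{HLTV}, there is a finite closed semi-algebraic cover $\{X_i\}$ of $X$ such that each $\alpha'|_{X_i}$ is the fiber integral of a minimal form along a constant compact oriented manifold. Writing the fundamental chain of this manifold as a sum of cubes gives $\alpha'|_{X_i}=\ev(\alpha_i)$. By injectivity, the $\alpha_i$ agree on intersections. By Lemma~\ref{L:glue}, they glue to a form $\alpha$. Every chain in $X$ is a sum of chains in the $X_i$, so $\ev(\alpha)=\alpha'$.
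\end{proof}

This completes the proof of Theorem~\ref{T:main}. For other integrals, the map from PA forms to cochains is a quasi-isomorphism by Theorem~\ref{T:equiv}, but we do not claim that it is injective. This is why we work with tests.

\subsection{The need for a different integral}
One might hope to find a rational model inside the original algebra of \cite{HLTV}. There is none, even on compact sets.

\begin{prop}\label{P:nogo}
Let $\ompa^*$ be defined by the Lebesgue integral, and let $\BK\subset\BR$ be a subfield. Let $T\subset\ompa^*$ be a subfunctor on compact semi-algebraic sets, with values in complexes of $\BK$-vector spaces. If $H^*(T(X))\cong H^*(X;\BK)$ when $X$ is a point, an interval or a circle, then $\BK=\BR$.
\end{prop}

\begin{proof}
The functor $T$ contains a nonzero $1$-form on the circle. By Proposition~\ref{P:compare}, this form has nonzero integral over some semi-algebraic path. Pulling it back gives $\alpha\in T^1(I)$ with $\int_I\alpha\neq0$. The form $\alpha$ is closed for dimension reasons, so $\alpha=df$ for some $f\in T^0(I)$. Then $f(0)\neq f(1)$.

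The function $f=\fint_{I^l}\mu$ is continuous, by \cite[Proposition 5.6]{HLTV} applied to the chains $\{t\}\times I^l$. By naturality, its values lie in $T^0(\mathrm{pt})$. This subgroup of $\BR$ therefore contains an interval, so it is all of $\BR$. Since it has dimension one over $\BK$, we get $\BK=\BR$.
\end{proof}

\subsection{Limits of the construction}
The rational integral of Theorem~\ref{T:exist} depends on choices, and the proof gives no formula for it.

Moreover, no rational integral is monotone. The integrals of polynomials are determined by (I1) and (I2), and $1/(1+t^2)$ can be approximated on $I$ from above and from below by rational polynomials. Monotonicity would therefore force the rational number $\int_{[0,1/2]}\eta$ to equal $4\arctan(1/2)/\pi$. The latter is irrational, because $(3+4i)/5$ is not a root of unity. So arguments that use positivity or convergence of integrals do not carry over to $\omq^*$ automatically. Arguments that use only Stokes' formula, change of variables, products and dimension counts do.

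\end{document}
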